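\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Matching With Many Binding Agreements:\\ Existence and Limits of the Agreeable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm is often bound to several workers at once.
\citet{doe} proves that the agreeable core of a one-to-one market is nonempty, and leaves open the case of preferences over sets.
I answer the existence question for two readings of that case.
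If the members of a blocking coalition must reveal by their choices that they prefer the deviation, then a solution exists in many-to-many markets with contracts, for every initial match, provided preferences are \emph{regular}.
It can be computed in polynomial time.
Regular preferences include responsive and gross-substitutes preferences, and they form a maximal domain: one irregular agent can destroy existence.
If instead any preferred set counts as an improvement, then the agreeable core of a many-to-one market with responsive firms is nonempty when each firm has at most one agreement, whatever the capacities.
It can be empty when a single firm has two.
\end{abstract}

\section{Introduction}

A college that runs an early admission program is committed to many students, and it still has seats to fill.
A sports team has a roster under contract and a few open places.
In such markets an agreement can be dissolved only by mutual consent, and an agent's willingness to consent depends on all of her other partners.

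\citet{doe} introduced the \emph{agreeable core} to study binding agreements.
A coalition may block only if it contains the initial partners of its members.
His main theorem states that the agreeable core is nonempty when every agent has at most one partner.
The theorem carries over to a firm whose seats act as separate agents.
For a firm that acts as one agent, with a preference over sets of workers, he leaves existence open.

I prove three theorems about such agents.
The first two concern the \emph{revealed agreeable core}.
I describe an outcome by its \emph{amendments} to the initial match: the contracts it signs and the agreements it releases.
An agent joins a deviation if, offered the amendments of both the deviation and the candidate outcome, she would pick exactly those of the deviation.
This is the order of \citet{blair}, applied to amendments.

Theorem~\ref{thm:main} shows that the revealed agreeable core is nonempty in many-to-many markets with contracts, for any initial match, if preferences are regular.
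Regularity says that a new option either crowds out amendments of its own kind or unlocks exactly one amendment of the other kind.
It holds for responsive preferences, for gross substitutes, and for all substitutable preferences of agents who have no agreements.
The theorem contains both Doe's theorem and the existence of pairwise stable matches under substitutability.
Its proof is an algorithm that makes quadratically many calls to the agents' choice functions.

Theorem~\ref{thm:max} shows that the hypothesis is exact.
Every irregular agent can be placed among regular agents so that the revealed agreeable core is empty.

Theorem~\ref{thm:literal} concerns Doe's definition without any change, so that a firm joins a deviation whenever she prefers the resulting set.
In a many-to-one market the agreeable core is nonempty if each firm either has no agreement and substitutable preferences, or has one agreement and responsive preferences.
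Capacities are unrestricted.
Existence fails if one firm has two agreements, and it fails if ``responsive'' is replaced by ``gross substitutes.''
Thus the revealed comparison in Theorem~\ref{thm:main} cannot be replaced by the full preference.

Section~\ref{sec:example} gives an example, and Section~\ref{sec:model} sets out the model.
Section~\ref{sec:existence} proves existence, and Section~\ref{sec:limits} establishes its limits.
Related work is discussed in Section~\ref{sec:conclusion}.
Proofs not given in the text are in the appendix.

\section{A Motivating Example}\label{sec:example}

This section shows that the agreeable core can be empty even with additive preferences.
Recall that an outcome must leave everyone at least as well off as the initial match.
A blocking coalition must contain its members' initial partners, and it must make all members weakly better off and one strictly.

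\begin{example}\label{ex:two}
There are five workers and four firms.
Only the pairs listed below can contract, and every listed partner is better than none.
Initial partners are underlined.
Firms $f_A$ and $f_B$ have two seats and add up the values shown.
The other firms have one seat.
\[
\begin{array}{l@{\qquad\qquad}l}
w_1: f_B\succ \underline{f_A} & f_A: \underline{w_1}\,(10),\ w_4\,(7),\ w_3\,(6),\ w_5\,(2)\\
w_2: f_C\succ \underline{f_B} & f_B: w_1\,(4),\ \underline{w_2}\,(2),\ \underline{w_3}\,(1)\\
w_3: f_A\succ \underline{f_B} & f_C: w_5\succ w_2\succ \underline{w_4}\\
w_4: f_D\succ f_A\succ \underline{f_C} & f_D: w_4\\
w_5: f_A\succ f_C &
\end{array}
\]
Consider an individually rational match.
If $w_1$ leaves $f_A$, then $f_A$ needs a value of at least $10$ and must employ $\{w_3,w_4\}$.
If $w_1$ stays, then $f_B$ has nobody to hire and must keep $w_2$ and $w_3$.
There are three cases.
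\begin{enumerate}
\item \emph{Worker $w_4$ is at $f_A$.}
Her other worker is $w_1$ or $w_3$, so $w_5$ is not at $f_A$.
The coalition $\{w_4,w_5,f_C,f_D\}$ blocks by matching $w_5$ to $f_C$ and $w_4$ to $f_D$.
\item \emph{Worker $w_4$ is at $f_D$.}
Then $w_1,w_2,w_3$ stay, and $f_C$ must employ $w_5$.
The coalition $\{w_1,w_5,f_A\}$ blocks.
\item \emph{Worker $w_4$ is at $f_C$.}
Then $w_1,w_2,w_3$ stay, and $f_A$ receives at most $12$.
The coalition $\{w_1,w_2,w_3,w_4,f_A,f_B,f_C\}$ blocks by sending $w_1$ to $f_B$, $w_2$ to $f_C$, and $w_3$ and $w_4$ to $f_A$.
\end{enumerate}
Each of these coalitions contains its members' initial partners, so the agreeable core is empty.
\end{example}

The third block is different from the others.
Firm $f_A$ gives up her best worker and accepts the trade only as a package.
If she could pick among its parts, she would hire $w_4$ and keep $w_1$.
The revealed agreeable core disregards blocks of this kind.
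Here it selects the match in which $w_5$ fills the vacancy at $f_A$ and nobody else moves.

\section{Model}\label{sec:model}

The finite set of agents $A=W\cup F$ consists of workers and firms.
There is a finite set $X$ of contracts, each of which has one worker and one firm as its \emph{parties}.
For $S\subseteq X$, let $S_a$ be the set of contracts in $S$ to which $a$ is a party.
I write $S+x$ and $S-x$ for adding and removing one element.

A \emph{match} is a subset of $X$, and $\mu_0$ is the \emph{initial match}.
Each agent $a$ has a strict preference over the subsets of $X_a$.
Infeasible bundles, such as those that exceed a capacity, are ranked below all feasible ones.
The initial bundle $(\mu_0)_a$ is feasible.

An agent has \emph{unit demand} if her feasible bundles are those with at most one contract.
Her preference is \emph{responsive} if she has a number of seats and a strict ranking of single contracts and $\varnothing$, and giving one seat a higher-ranked occupant always improves her bundle.
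It is \emph{substitutable} if a contract that belongs to her favorite subset of a set also belongs to her favorite subset of every smaller set containing it.

\subsection{The Agreeable Core}

The definition of \citet{doe} applies to this model as it stands.

\begin{definition}\label{def:ac}
A match $\mu$ is \emph{individually rational} if $\mu_a\succsim_a(\mu_0)_a$ for all $a$.
A coalition $C\subseteq A$ is \emph{agreeable} if no contract of $\mu_0$ has exactly one party in $C$.
It \emph{blocks $\mu$ through $\nu$} if no contract of $\nu$ has exactly one party in $C$, and $\nu_a\succsim_a\mu_a$ for all $a\in C$, strictly for some.
The \emph{agreeable core} consists of the individually rational matches that no agreeable coalition blocks.
\end{definition}

\subsection{The Revealed Agreeable Core}

Each contract $x$ corresponds to one possible \emph{amendment} of $\mu_0$, which I also call $x$.
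Amendments come in two \emph{kinds}: $x$ is a \emph{signing} if $x\notin\mu_0$ and a \emph{release} if $x\in\mu_0$.
A \emph{plan} is a set $Y\subseteq X$ of amendments.
It produces the match $\mu_0\triangle Y$, the symmetric difference.

For a \emph{menu} $S\subseteq X_a$, let $\Ch_a(S)$ be the subset $T\subseteq S$ for which $(\mu_0)_a\triangle T$ is best for $a$.
An agreement whose release is not on the menu therefore stays in force.
Because it comes from a strict preference, $\Ch_a$ is \emph{consistent}:
\[
\Ch_a(S)\subseteq S'\subseteq S\quad\Longrightarrow\quad \Ch_a(S')=\Ch_a(S).
\]

A plan $Y$ is \emph{voluntary} if $\Ch_a(Y_a)=Y_a$ for all $a$.
A voluntary plan produces an individually rational match.
An amendment $x\in X_b$ is \emph{secure for $b$ at $Y$} if $x\in\Ch_b(S)$ whenever $x\in S\subseteq Y_b+x$.
That is, $b$ wants $x$ no matter which of her other amendments fall through.

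\begin{definition}\label{def:rac}
A coalition $C$ \emph{overturns $Y$ through} the plan $Z$ if
\begin{enumerate}
\item[(i)] $Z_a=\Ch_a(Y_a\cup Z_a)$ for all $a\in C$, and $Z_a\neq Y_a$ for some $a\in C$; and
\item[(ii)] every $x\in Z$ has a party in $C$, and is secure at $Y$ for any party outside $C$.
\end{enumerate}
The \emph{revealed agreeable core} consists of the voluntary plans that no coalition overturns.
\end{definition}

Condition (i) asks more of a coalition than Definition~\ref{def:ac} does, because it excludes package trades.
Condition (ii) asks less.
The coalition needs no consent for an agreement that it leaves in force, and it may rely on outsiders whose consent is unconditional.
A firm with a long roster can therefore deviate without recruiting the whole roster.

\subsection{Regular Preferences}

\begin{definition}
Agent $a$ is \emph{regular} if the following hold for every menu $S$ and every $x\in X_a\setminus S$, where $T=\Ch_a(S)$ and $T'=\Ch_a(S+x)$.
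\begin{enumerate}
\item[(R1)] $T'\setminus T$ contains no amendment of the same kind as $x$, other than $x$.
\item[(R2)] $T\setminus T'$ contains no amendment of the opposite kind.
\item[(R3)] If $T'\setminus T$ contains an amendment $y$ of the opposite kind, then $T'=T+x+y$.
\end{enumerate}
\end{definition}

Conditions (R1) and (R2) are the same-side substitutability and cross-side complementarity of \citet{ostrovsky}.
Condition (R3) says that when a hire triggers a release, or a release triggers a hire, the replacement is one for one.

A utility function $u$, equal to $-\infty$ on infeasible bundles, is \emph{$M^\natural$-concave} if for all feasible $B,B'$ and every $x\in B'\setminus B$ there is $y\in(B\setminus B')\cup\{\varnothing\}$ such that
\begin{equation}\label{eq:exchange}
u(B)+u(B')\le u(B+x-y)+u(B'-x+y).
\end{equation}
Here adding or removing $\varnothing$ has no effect.
This property is equivalent to gross substitutes \citep{fy}.
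It holds for additive utilities subject to upper and lower quotas or to a matroid constraint \citep{murota}.

\begin{proposition}\label{pro:regular}
An agent is regular in each of the following cases:
(a) she has no initial agreement and her preference is substitutable;
(b) her preference over feasible bundles has an $M^\natural$-concave representation;
(c) her preference is responsive.
\end{proposition}

\subsection{Connection to One-to-One Markets and to Stability}

In Doe's model an agent may hold a partner whom she ranks below being unmatched.
To cover this case I treat being unmatched as a contract.
For a unit-demand agent $a$, add an \emph{idle contract} with a new dummy agent on the other side.
Agent $a$ ranks it where she ranked $\varnothing$, and she must now hold exactly one contract.
The idle contract is in $\mu_0$ if and only if $a$ was initially unmatched, and the dummy always wants its amendment.
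Both agents are regular by Proposition~\ref{pro:regular}(b).

\begin{proposition}\label{pro:special}
(a) Add idle contracts to a one-to-one market.
Then every plan in the revealed agreeable core produces a match in the agreeable core of the original market.

(b) If $\mu_0=\emptyset$ and preferences are substitutable, then the revealed agreeable core is the set of pairwise stable matches: the voluntary $Y$ for which no $x\notin Y$ lies in $\Ch_a(Y_a+x)$ for both of its parties $a$.
\end{proposition}

\section{A Proof of Existence: The Extended Propose-Exchange Algorithm}\label{sec:existence}

This section constructs a plan $Y^*$ in two stages and proves the main result.

\begin{theorem}\label{thm:main}
If every agent is regular, then $Y^*$ is in the revealed agreeable core.
It is computed with $O(|A|+|X|^2)$ evaluations of the choice functions.
\end{theorem}

All agents in this section are regular.
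The following counting lemma is used twice.

\begin{lemma}\label{lem:count}
Let $P\subseteq X_a$ consist of amendments of one kind, and let $S$ be a menu disjoint from $P$.
Let $K$ be the set of amendments of the opposite kind in $\Ch_a(S\cup P)\setminus\Ch_a(S)$.
Then $|K|\le|P|$.
If $|K|=|P|$, then $\Ch_a(S\cup P)=\Ch_a(S)\cup P\cup K$, and for each $x\in P$ the set $\Ch_a(S+x)\setminus \Ch_a(S)$ contains an amendment of the opposite kind.
\end{lemma}

\subsection{The Amendment Digraph}

Draw each signing as an edge from the worker to the firm, and each release as an edge from the firm to the worker.
Let $\In_a$ and $\Out_a$ be the edges that enter and leave $a$.
Two amendments of $a$ are of the same kind exactly when both are incoming or both are outgoing.

A \emph{state} is a triple $(Y,R,N)$ of disjoint subsets of $X$.
It gives agent $a$ the menu
\[
M_a=Y_a\cup(R\cap\In_a)\cup(N\cap\Out_a).
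\]
The state is \emph{settled} if $\Ch_a(M_a)=Y_a$ for all $a$.
The amendments in $R\cup N$ are \emph{pending}.
A pending amendment is on the menu of exactly one party, its \emph{holder}.
I call the other party its \emph{claimant}.

\subsection{The Propose Stage}

The first stage is deferred acceptance on the digraph.
Workers offer signings and firms offer releases.

\begin{algo}[Propose stage]
Start with $O=R=\emptyset$, the sets of offered and rejected amendments.
At any time, agent $a$ faces the menu $(O\cap\In_a)\cup(\Out_a\setminus R)$.
Apply either rule until neither applies.
\begin{enumerate}
\item If an agent chooses an outgoing $x\notin O$ from her menu, add $x$ to $O$.
\item If an agent does not choose an incoming $x\in O\setminus R$ from her menu, add $x$ to $R$.
\end{enumerate}
Return the state $(Y,R,N)=(O\setminus R,\ R,\ X\setminus O)$.
\end{algo}

\begin{lemma}\label{lem:propose}
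The Propose stage stops after at most $2|X|$ steps in a settled state with $Y\cup R\cup N=X$.
\end{lemma}

\subsection{The Exchange Stage}

In the one-to-one case, the agents who trade in the second stage are those whom the first stage left in place.
With many agreements, the same agent may be active in both stages.
I therefore let amendments point, instead of agents.

Fix a settled state and a pending $x$ with claimant $a$.
Say that $x$ \emph{points to} $y$ if $y\notin Y_a$ is of the opposite kind and
\[
\Ch_a(M_a+x)=Y_a+x+y .
\]
Then $y$ is pending and its holder is $a$.
If $x\in R$, then $x$ is outgoing at $a$, so $y$ is incoming and $y\in R$.
Likewise, $x\in N$ implies $y\in N$.
If $x$ points nowhere, then (R1) and (R3) give
\begin{equation}\label{eq:nowhere}
\Ch_a(M_a+x)\subseteq Y_a+x .
\end{equation}

\begin{algo}[Exchange stage]
Start from the output of the Propose stage.
While some amendment is pending, do the following.
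\begin{enumerate}
\item If a pending amendment points nowhere, \emph{discard} it: remove it from $R\cup N$.
\item Otherwise the pointers contain a cycle. Move the amendments of one cycle from $R\cup N$ to $Y$.
\end{enumerate}
Return the final $Y$, denoted $Y^*$.
\end{algo}

Cycles in $N$ follow the direction of the edges, while cycles in $R$ run against it.
A cycle may pass through the same agent several times.
The next lemma shows that this causes no conflict.

\begin{lemma}\label{lem:exchange}
Every state reached in the Exchange stage is settled.
\end{lemma}

The heart of the proof is that a discarded amendment is of no use to any coalition.

\begin{lemma}\label{lem:key}
Suppose $C$ overturns $Y^*$ through $Z$.
Let $(Y,R,N)$ be a state of the Exchange stage with $Z\subseteq Y\cup R\cup N$.
Then every pending amendment in $Z$ points somewhere.
\end{lemma}

The argument counts the edges of $Z\cap R$.
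Every such edge enters a member of $C$, and no member has more of them entering than leaving.
Hence every member has equally many of each, and each outgoing edge must unlock an incoming one.
The same count applies to $Z\cap N$ with the directions reversed.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round of the Exchange stage removes a pending amendment, so there are at most $|X|$ rounds.
The final state $(Y^*,\emptyset,\emptyset)$ is settled by Lemma~\ref{lem:exchange}.
Hence $Y^*$ is voluntary.

Suppose $C$ overturns $Y^*$ through $Z$.
The inclusion $Z\subseteq Y\cup R\cup N$ holds when the Exchange stage begins, by Lemma~\ref{lem:propose}.
Executing a cycle does not change $Y\cup R\cup N$.
Discarding preserves the inclusion, by Lemma~\ref{lem:key}.
Therefore $Z\subseteq Y^*$.
For every $a\in C$ it follows that
\[
Z_a=\Ch_a(Y^*_a\cup Z_a)=\Ch_a(Y^*_a)=Y^*_a,
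\]
which contradicts (i).

The Propose stage needs one evaluation per agent at the start and one per step, since each step changes one menu.
Each round of the Exchange stage needs at most $|X|$ evaluations.
\end{proof}

The proof does not use the fact that the digraph is bipartite.
Theorem~\ref{thm:main} therefore holds in every trading network of regular agents, with purchases and sales as the two kinds.

\section{The Limits of Existence}\label{sec:limits}

Theorem~\ref{thm:main} restricts preferences, and it excludes package trades.
This section examines both restrictions.

\subsection{Regularity Is Necessary}

Specify an agent by her contracts, those of them that are initially in force, and her preference.
A market \emph{contains} the agent if it assigns counterparties to her contracts and gives her no others.

\begin{theorem}\label{thm:max}
If agent $v$ is not regular, then some market contains $v$, has only regular agents otherwise, and has an empty revealed agreeable core.
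This remains true if coalitions may use only amendments whose parties are both members.
\end{theorem}

Together with Theorem~\ref{thm:main}, this characterizes regularity.
An agent is regular if and only if existence holds in every market that contains her and is otherwise regular.

The constructions for (R1) and (R2) are of a familiar type \citep{hk}.
For (R3), I place $v$ on a trading cycle whose execution displaces an outside agent.
That agent then draws away a member of the cycle.
Once the cycle collapses, the displaced agent regains his place, and the cycle can form again.

\subsection{Package Trades}

I now return to Definition~\ref{def:ac}.
A market is \emph{many-to-one} if workers have unit demand and each pair has at most one contract.

\begin{theorem}\label{thm:literal}
Consider many-to-one markets.
\begin{enumerate}
\item[(a)] Suppose each firm either has no initial agreement and a substitutable preference, or has one initial agreement and a responsive preference.
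Then the agreeable core is nonempty.
\item[(b)] The agreeable core can be empty when all firms are responsive with at most two seats, one firm has two initial agreements, and every other firm has at most one.
\item[(c)] The agreeable core can be empty when every firm has at most one initial agreement, at most two seats, and an $M^\natural$-concave utility.
\end{enumerate}
\end{theorem}

For part (a), I split each firm that has an agreement into seats and apply Theorem~\ref{thm:main}.
The difficulty is that a firm may accept a loss in one seat for a gain in another, so a block need not be a block seat by seat.
With one agreement per firm, however, at most one of her recruits lies on a trading cycle.
The proof uses this to extract a deviation in which no seat loses.

Part (b) is Example~\ref{ex:two}.
Part (c) is the following example.

\begin{example}\label{ex:posts}
Firm $f$ is initially matched to $p$.
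She can employ at most one of $\{y,p\}$ and at most one of $\{z,p'\}$.
Her additive values for $y,p,z,p'$ are $10,4,2,1$.
Firm $f'$ is the same with primed and unprimed names exchanged.
Firm $h$ has one empty seat and prefers $y$ to $y'$.
The workers' rankings are
\[
p: f'\succ f,\quad p': f\succ f',\quad y: f\succ h,\quad y': h\succ f',\quad z: f,\quad z': f'.
\]
Only these pairs can contract, and every listed partner is better than none.

In an individually rational match, $y$ is at $f$ if and only if $p$ moves to $f'$.
Likewise, $y'$ is at $f'$ if and only if $p'$ moves to $f$.
If both $p$ and $p'$ move, then $h$ is empty and $\{h,y'\}$ blocks.
If only $p$ moves, then $f'$ employs $\{p',p\}$ and $\{f',p',z'\}$ blocks.
The case in which only $p'$ moves is symmetric.
Suppose neither moves.
If $y$ is unmatched, then $\{h,y\}$ blocks.
Otherwise $y$ is at $h$, worker $y'$ is unmatched, and $f$ and $f'$ receive at most $6$ each.
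Then $\{f,f',p,p',y,y'\}$ blocks by giving $\{y,p'\}$ to $f$ and $\{y',p\}$ to $f'$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Binding agreements can be accommodated in many-to-many markets as long as agents replace partners one for one and blocks do not rely on package trades.
When package trades are allowed, a second agreement at a single firm can destroy existence.

\subsection{Future Directions}

Theorem~\ref{thm:max} characterizes a domain for the revealed agreeable core only.
For Definition~\ref{def:ac}, Theorem~\ref{thm:literal} gives the exact threshold in the number of agreements, but I do not characterize all preferences for which existence holds.
I also leave open the complexity of deciding whether the agreeable core of a given market is empty, and the incentive properties of the algorithm.

\subsection{Connection to the Literature}

The closest work is \citet{doe}.
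The agreeable core is his, and so is the idea of following deferred acceptance \citep{gs} by trading cycles \citep{ss}.
\citet{sy} also study commitments that can be dissolved only by consent, in a market where each agent seeks one partner.
\citet{cs} weaken the core to accommodate a status quo in senior labor markets.

Once agreements are drawn as reversed edges, the model is a trading network in the sense of \citet{ostrovsky} and \citet{hk}.
The Propose stage is the generalized deferred acceptance of that literature, which \citet{fjtt} use to find trail-stable outcomes in networks with cycles.
I claim no novelty for it.
Trail stability does not rule out deviations around a cycle.
Stability does, but stable outcomes may fail to exist \citep{hk,fleiner}, and deciding whether they exist is NP-hard \citep{fjst}.
Theorem~\ref{thm:main} shows that one can always rule out, in polynomial time, every deviation that is revealed preferred and does not depend on the conditional consent of outsiders.
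This includes cyclic deviations.
Given (R1) and (R2), condition (R3) follows from the laws of aggregate demand and supply used in those papers.

Discarding options that cannot be traded is related to the efficiency-adjusted deferred acceptance of \citet{kesten}, especially in the form given by \citet{ty}.
Splitting a responsive firm into seats is classical \citep{rs}.
\citet{kqw} show that the core of an exchange economy can be empty when agents own several goods.
Examples~\ref{ex:two} and~\ref{ex:posts} show that the same can happen when the traded workers have preferences and can veto every block that their employer joins.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section{Omitted Proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:regular}}]
(a) All amendments are signings.
So (R2) and (R3) are vacuous, and (R1) is substitutability.

(b) Let $B$ and $B'$ be the bundles produced by $T$ and $T'$.
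Both are feasible.
If $T'=T$ there is nothing to prove.
Otherwise $x\in T'$ by consistency.

Suppose $x$ is a signing, so that $x\in B'\setminus B$.
Take $y$ as in \eqref{eq:exchange}.
The bundle $B'-x+y$ is attainable from the menu $S$, so its utility is at most $u(B)$.
Hence $u(B+x-y)\ge u(B')$.
As $B+x-y$ is attainable from $S+x$ and preferences are strict, $B'=B+x-y$.
Thus $T'$ is $T+x$ if $y=\varnothing$, is $T+x-y$ if $y$ is a signing, and is $T+x+y$ if $y$ is a release.

Suppose $x$ is a release, so that $x\in B\setminus B'$.
Apply \eqref{eq:exchange} with $B$ and $B'$ interchanged.
Now $B'+x-y$ is attainable from $S$, and the same argument gives $B'=B-x+y$.
Thus $T'$ is $T+x$ if $y=\varnothing$, is $T+x-y$ if $y$ is a release, and is $T+x+y$ if $y$ is a signing.
In every case (R1)--(R3) hold.

(c) A responsive agent keeps the agreements that she cannot release.
She fills her other seats with the best available contracts ranked above $\varnothing$.
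These are also the choices of a generic additive utility with the same ranking and capacity, so (b) applies.
\end{proof}

\begin{lemma}\label{lem:idle}
Let $a$ be a unit-demand agent who has been given an idle contract, and let $Y$ be voluntary.
If $Z$ gives $a$ a single contract that she weakly prefers to her contract under $Y$, then $Z_a=\Ch_a(Y_a\cup Z_a)$.
\end{lemma}
\begin{proof}
The feasible bundles attainable from $Y_a\cup Z_a$ are her initial contract, her contract under $Y$, and her contract under $Z$.
She weakly prefers the third to the second and the second to the first.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:special}}]
(a) Let $Y$ be voluntary, so that its match is individually rational.
Suppose an agreeable $C$ blocks this match through $\nu$.
Let $Z$ consist of the amendments that take the members of $C$ from $\mu_0$ to $\nu$, including idle ones.
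Add to $C$ the dummies who are parties to $Z$.
Both parties of each amendment in $Z$ are now members.
Condition (i) holds by Lemma~\ref{lem:idle}, so $Y$ is overturned.

(b) Let $Y$ be voluntary.
Suppose both parties $a$ of some $x\notin Y$ choose $x$ from $Y_a+x$, and let $w$ be its worker.
By substitutability, every element of $Z=\Ch_w(Y_w+x)$ is secure for its firm.
So $\{w\}$ overturns $Y$ through $Z$.

Conversely, let $C$ overturn $Y$ through $Z$, and take $a\in C$ with $Z_a\ne Y_a$.
As $Y$ is voluntary, there is $x\in Z_a\setminus Y_a$.
Each party $b$ of $x$ chooses $x$ from $Y_b+x$.
This follows from substitutability if $b\in C$, and from security otherwise.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:count}}]
Add the elements of $P$ to the menu one at a time.
By (R3), each step brings at most one amendment of the opposite kind into the chosen set.
Hence $|K|\le|P|$.
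If equality holds, then every step brings one in.
By (R3), each step then adds the new element and that amendment, and changes nothing else.
Any $x\in P$ may be added first.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:propose}}]
Each step enlarges $O$ or $R$, so there are at most $2|X|$ steps.
I claim that, throughout, every edge in $O\setminus R$ is chosen by its tail and no edge in $R$ is chosen by its head.
Each statement holds for an edge when it enters the set concerned.

A step changes one menu.
It either adds an incoming edge or removes an outgoing edge that has just entered $R$.
When an incoming edge is added, chosen outgoing edges stay chosen by (R2), and unchosen incoming edges stay unchosen by (R1).
When an outgoing edge is removed, the other chosen outgoing edges stay chosen by (R1), and unchosen incoming edges stay unchosen by (R2).
This proves the claim.

At termination the menu of $a$ is $M_a$.
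Her chosen outgoing edges lie in $O\setminus R$ because rule 1 does not apply.
She chooses all her incoming edges in $O\setminus R$ because rule 2 does not apply.
With the claim, this gives $\Ch_a(M_a)=Y_a$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exchange}}]
Discarding removes an unchosen amendment from its holder's menu, so the state stays settled by consistency.

Suppose a cycle $D$ is executed, and fix $a$.
Let $P$ be the set of elements of $D$ whose claimant is $a$.
Let $K$ be the set of those whose holder is $a$.
Since $D\subseteq R$ or $D\subseteq N$, all elements of $P$ are of one kind and all elements of $K$ are of the other.
The pointers permute $D$ and map $P$ onto $K$, so $|K|=|P|$.

The new menu of $a$ is $M_a\cup P$.
Each $y\in K$ is chosen from $M_a+x$ for some $x\in P$.
By (R2) it is also chosen from $M_a\cup P$.
Lemma~\ref{lem:count} now gives $\Ch_a(M_a\cup P)=Y_a\cup P\cup K=Y_a\cup D_a$, as required.
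\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:key}}]
The state is settled and $Y\subseteq Y^*$.
I prove the statement for $Z\cap R$.
The proof for $Z\cap N$ follows by exchanging $R$ with $N$ and $\In$ with $\Out$.

\emph{Step 1: the head of every $x\in Z\cap R$ is in $C$.}
Suppose the head $b$ is not in $C$.
Then $x$ is secure for $b$ at $Y^*$, so $x\in\Ch_b(Y_b+x)$.
But $Y_b\subseteq Y_b+x\subseteq M_b$, so consistency gives $\Ch_b(Y_b+x)=Y_b$.
This is a contradiction.

\emph{Step 2: an inequality for each member.}
Fix $a\in C$ and set
\[
S=Y_a\cup(Z_a\cap M_a),\qquad P=Z\cap R\cap\Out_a,\qquad Q=Z\cap N\cap\In_a .
\]
Since $Z\subseteq Y\cup R\cup N$, these three sets partition $Y_a\cup Z_a$.
Consistency gives $\Ch_a(S)=Y_a$.
Together with (i), it also gives $\Ch_a(S\cup P\cup Q)=Z_a$.

The elements of $Z\cap R\cap\In_a$ lie in $S\setminus Y_a$ and are chosen from $S\cup P\cup Q$.
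The elements of $Q$ are also incoming.
So by (R1) the elements of $Z\cap R\cap\In_a$ are chosen from $S\cup P$.
Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:flow}
|Z\cap R\cap\In_a|\le|Z\cap R\cap\Out_a| .
\end{equation}

\emph{Step 3: equality.}
Sum \eqref{eq:flow} over $a\in C$.
By Step 1 the left side sums to $|Z\cap R|$, and the right side sums to at most $|Z\cap R|$.
Hence the tail of every edge in $Z\cap R$ is in $C$, and \eqref{eq:flow} is an equality for every member.

Take $x\in Z\cap R$.
Its claimant is its tail $a\in C$.
By the equality case of Lemma~\ref{lem:count}, $\Ch_a(S+x)$ contains an incoming edge outside $Y_a$.
Suppose $x$ points nowhere.
Then \eqref{eq:nowhere} gives
\[
\Ch_a(M_a+x)\subseteq Y_a+x\subseteq S+x\subseteq M_a+x .
\]
By consistency $\Ch_a(S+x)\subseteq Y_a+x$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:max}}]
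Assume $v$ is a firm; the other case is symmetric.

\emph{From digraphs to markets.}
It suffices to construct a digraph in which the signings of $v$ are her incoming edges and her releases are her outgoing edges.
To obtain a market, make every vertex a firm.
Replace each edge from $a$ to $b$ by a worker who is initially bound to $a$, prefers $b$, and must hold exactly one of these two contracts.
This worker is regular.
A voluntary plan contains both of his amendments or neither, and he is willing to join any deviation that contains both.
So voluntary plans of the market are voluntary edge sets of the digraph.
An edge set that overturns in the digraph, with all its endpoints as members, also overturns in the market.

I use two types of auxiliary vertex.
A \emph{picker} has edges in one direction only, and chooses the best available one.
A \emph{relay} chooses her best available incoming edge and her best available outgoing edge if she has one of each, and chooses nothing otherwise.
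Both choice functions come from strict preferences, and both are regular.
A \emph{helper} is a picker with a single edge.

Let regularity fail at $S$ and $x$, with $T=\Ch_v(S)$ and $T'=\Ch_v(S+x)$.
Then $T\ne T'$, so $x\in T'$.
I treat $x$ as incoming; if it is outgoing, reverse every edge in the constructions.
Attach each edge of $v$ outside $S+x$ to a new vertex that never chooses it.
Attach each edge of $S$ that is not mentioned below to its own helper.

Suppose $Y$ is voluntary and is not overturned.
``$Z$ overturns'' will mean that the endpoints of $Z$ overturn $Y$ through $Z$, together with $v$ when $Z$ is $T$ or $T'$.
Since $Y_v\subseteq S+x$, consistency gives $\Ch_v(Y_v\cup T')=T'$.
If $x\notin Y$, it also gives $\Ch_v(Y_v\cup T)=T$.

\emph{Case 1: (R1) fails.}
There is an incoming $z\in T'\setminus T$ with $z\neq x$.
Let the pickers $t$ and $t'$ be the tails of $x$ and $z$.
Add a picker $g$, an edge $i$ from $t$ to $g$, and an edge $j$ from $t'$ to $g$.
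The rankings are
\[
t: i\succ x,\qquad t': z\succ j,\qquad g: j\succ i .
\]
If $j\in Y$, then $i,z\notin Y$ and $T'$ overturns.
So $j\notin Y$.
Then $i\in Y$, or else $\{i\}$ overturns.
Hence $x\notin Y$, and $Y_v=T$, or else $T$ overturns.
Thus $z\notin Y$, and $\{j\}$ overturns.
This is a contradiction.

\emph{Case 2: (R2) fails.}
There is an outgoing $y\in T\setminus T'$.
Let the pickers $t$ and $g$ be the tail of $x$ and the head of $y$.
Add an edge $i$ from $t$ to $g$.
The rankings are
\[
t: i\succ x,\qquad g: y\succ i .
\]
If $y\in Y$, then $i\notin Y$ and $T'$ overturns.
So $y\notin Y$.
Then $i\in Y$, or else $\{i\}$ overturns.
Hence $x\notin Y$, and $T$ overturns.
This is a contradiction.

\emph{Case 3: (R1) and (R2) hold at $S$ and $x$, but (R3) fails.}
There is an outgoing $y\in T'\setminus T$.
In addition, there is either ($\alpha$) an incoming $z\in T\setminus T'$, or ($\beta$) a second outgoing $y'\in T'\setminus T$.

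Let the relay $s$ be the head of $y$ and the tail of $x$.
Add an edge $i$ from a picker $t$ to $s$, and an edge $o$ from $s$ to a helper.
Under ($\alpha$), let $t$ be the tail of $z$.
Under ($\beta$), let a picker $g$ be the head of $y'$, and let $z$ be a new edge from $t$ to $g$.
The rankings are
\[
s: i\succ y \text{ and } o\succ x,\qquad t: z\succ i,\qquad g: y'\succ z .
\]
If $i\in Y$ then $o\in Y$, or else $\{i,o\}$ overturns.

Suppose $x\in Y$.
Then $o\notin Y$, so $i\notin Y$ and $Y_s=\{x,y\}$.
Next, $Y_v=T'$, or else $T'$ overturns.
It follows that $z\notin Y$: under ($\alpha$) because $z\notin T'$, and under ($\beta$) because $g$ holds $y'$.
Then $\{i,o\}$ overturns.

Suppose $x\notin Y$.
Then $Y_v=T$, or else $T$ overturns.
It follows that $z\in Y$: under ($\alpha$) because $z\in T$, and under ($\beta$) because otherwise $\{z\}$ overturns.
So $i\notin Y$.
Also $y\notin Y$, and hence $Y_s=\emptyset$.
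Then $T'$ overturns.
Both possibilities give a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:literal}}]
Parts (b) and (c) are Examples~\ref{ex:two} and~\ref{ex:posts}.
For part (a), write $\mu(a)$ for the partner or set of partners of $a$.
Call a firm \emph{bound} if she has an initial worker, her \emph{incumbent}.

\emph{The candidate.}
Split each bound firm $f$ into unit-demand seats $f^1,\dots,f^q$, each with her ranking of workers.
The incumbent is initially matched to $f^1$, and the other seats are \emph{spare}.
Workers rank the seats consecutively in place of $f$, with $f^1$ first.
Leave unbound firms whole, and give idle contracts to all workers and seats.
Every agent is regular, so Theorem~\ref{thm:main} yields a plan $Y^*$.
The \emph{occupant} of a seat is its worker under $Y^*$, or $\varnothing$.
Let $\mu$ be the match obtained by merging the seats.

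Because $Y^*$ is voluntary, the following hold.
Each $f^1$ weakly prefers its occupant to the incumbent, and each spare seat weakly prefers its occupant to $\varnothing$.
Each worker is weakly better off than initially, so an incumbent who stays at $f$ occupies $f^1$.
Each unbound $f$ has $\Ch_f(\mu(f))=\mu(f)$.
By responsiveness, $\mu$ is individually rational.

Suppose an agreeable $C$ blocks $\mu$ through $\nu$.
A worker in $C$ with $\nu(w)=f\in F$ is \emph{retained} if $\mu(w)=f$, and \emph{new} otherwise.
A new worker strictly prefers $f$, and hence each of her seats, to his position under $Y^*$.
He is \emph{good} if $f$ is unbound and $w\in\Ch_f(\mu(f)+w)$, or if $f$ is bound and ranks him above the occupant of some spare seat.

\emph{A digraph.}
Define a digraph $H$ on the workers of $C$.
If $\nu(w)$ is a bound firm $f$ with incumbent $p$, set $\sigma(w)=p$.
Note that $p\in C$.
Draw a \emph{weak} arc $w\to p$ if $w$ occupies $f^1$.
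Draw a \emph{strong} arc $w\to p$ if $w$ is new and ranks above the occupant of $f^1$.
Every worker has at most one outgoing arc.

A worker is a \emph{start} if he is initially unmatched, or if his initial seat weakly prefers $\varnothing$ to its occupant.
The start is \emph{strong} if the latter preference is strict.
A worker is an \emph{end} if he is unmatched under $\nu$, is retained in a spare seat or at an unbound firm, or is good.
The end is \emph{strong} if he is good, or if he is unmatched under $\nu$ but not under $\mu$.

\medskip
\noindent\emph{Claim 1. No cycle of $H$ has a strong arc.
No path from a start to an end, possibly a single worker, has a strong start, a strong arc, or a strong end.}

Given such a cycle or path, move each worker along his arc into the initial seat of the next worker.
On a path, leave the first worker's initial seat empty, if he has one.
Give the last worker the option that makes him an end: being unmatched, a spare seat, or an unbound firm.
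The seats used are distinct.
All these workers and seats are weakly better off than under $Y^*$, and one is strictly better off.
A contract with an unbound firm is secure for her by substitutability.
By Lemma~\ref{lem:idle}, these workers and seats, with the dummies involved, overturn $Y^*$.
This is impossible.

\medskip
To compare $\nu(f)$ with $\mu(f)$ for a bound $f\in C$, keep the retained workers in their seats and place the new workers in the remaining seats in any way.
If $\nu(f)\ne\mu(f)$, then $f$ strictly prefers $\nu(f)$.
So by responsiveness some seat improves under every such placement.
A spare seat can improve only by receiving a good worker.

\medskip
\noindent\emph{Claim 2. If $p\in C$ is not a start and has no incoming arc, then his initial firm $f$ has two good workers.}

The occupant of $f^1$ is a worker who ranks above $\varnothing$ and above all new workers of $f$, and he is not retained.
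Suppose $f$ has at most one good worker.
Place that worker, if there is one, in $f^1$.
Then no seat improves, a contradiction.

\medskip
\noindent\emph{Claim 3. Suppose $f\in C$ has no good worker and $\nu(f)\neq\mu(f)$.
Then $f$ is bound, and the occupant of $f^1$ is not a retained worker.
Every new worker of $f$ has a strong arc to her incumbent.
If she has no new worker, then her incumbent is a strong start.}

If $f$ were unbound, substitutability would give $\Ch_f(\mu(f)\cup\nu(f))\subseteq\mu(f)$.
By consistency this choice would equal $\mu(f)$, so she would strictly prefer $\mu(f)$ to $\nu(f)$.
Hence $f$ is bound, and $f^1$ improves under every placement.
In particular, $f^1$ is not held by a retained worker.
Any new worker can be placed there, and if there is none then $f^1$ is left empty.
The claim follows.

\medskip
\emph{Step 1: every worker in $C$ is a start or has an incoming arc.}
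Otherwise Claim 2 gives two good workers with the same image under $\sigma$.
At most one of them lies on a cycle of $\sigma$, so some good worker lies on no cycle of $\sigma$.
His iterated $\sigma$-preimages form a finite tree.
Hence there is a good worker $w$, on no cycle of $\sigma$, none of whose iterated preimages is good.
By Claim 2, $w$ and each of his iterated preimages is a start or has an incoming arc.
Following arcs backward from $w$ therefore reaches a start.
As $w$ is a strong end, this contradicts Claim 1.

\emph{Step 2: there is no strong end.}
Follow arcs backward from a strong end $w$.
By Step 1, the walk reaches a start or repeats a worker.
The first outcome contradicts Claim 1.
In the second, the first repeated worker is $w$, since out-degrees are at most one.
Then $w$ has an outgoing arc, so he is matched under $\nu$ and is therefore good.
His arc is strong and lies on a cycle, again contradicting Claim 1.

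\emph{Step 3: the contradiction.}
By Step 2 there are no good workers, so Claim 3 applies to every firm in $C$ whose set changes.
It has two consequences.
First, every worker in $C$ is an end or has an outgoing arc.
Second, a worker with a weak incoming arc has no other incoming arc.
All cycles of $H$ consist of weak arcs by Claim 1, so no arc enters a cycle from outside.
No arc leaves a cycle either, since out-degrees are at most one.

Some member of $C$ is strictly better off.
If that member is a worker, he is not a strong end, so he is new at some firm.
In either case some $f\in C$ has $\nu(f)\ne\mu(f)$.
By Claim 3, her incumbent $p$ has no weak incoming arc, so he lies on no cycle of $H$.
Following arcs forward from $p$ therefore reaches an end.

By Claim 3, either $p$ is a strong start or there is a strong arc $w\to p$.
In the latter case, following arcs backward from $w$ meets no cycle, and so reaches a start by Step 1.
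Either way there is a path forbidden by Claim 1.
Hence no agreeable coalition blocks $\mu$.
\end{proof}

\end{document}
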